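# Knot Genus and Orbifold Epimorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract:** An epimorphism of knot groups cannot raise the genus. We show that an epimorphism of π-orbifold groups can raise it by any amount, even when both orbifolds are hyperbolic, and even when the epimorphism comes from a degree one map of double branched covers. Every knot of unknotting number one is π-dominated by a knot of genus one. We also characterize the least genus of a knot whose group maps onto a given group. For a finite group, the metabelian quotient determines this number up to a factor of two, and the factor is best possible.

## 1. Introduction

Let k be a knot in S³, with group πk and meridian m. Its *π-orbifold group* is O(k) = πk/⟨⟨m²⟩⟩, an extension by Z/2 of the fundamental group of the double branched cover Σ(k). Boileau, Kitano and Nozaki [BKN25] study the preorder in which k *π-dominates* j if O(k) maps onto O(j).

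J. Simon asked whether an epimorphism πk → πj forces g(k) ≥ g(j), where g denotes genus (Problem 1.12(B) of [K97]). Gabai [G83] proved this for epimorphisms induced by proper maps of nonzero degree, and Sánchez-Peralta [SP26] has now proved it in general.

For π-orbifold groups some restriction is needed, since the torus knot T(2,p) shares its finite dihedral group with a twist knot. When Σ(k) is hyperbolic, however, O(k) determines k [BZ89]. This leaves the following orbifold forms of Simon's problem.

**Question 1.1.** Let Σ(k) and Σ(j) be hyperbolic. If k π-dominates j, must g(k) ≥ g(j)?

**Question 1.2.** Must the inequality hold if the epimorphism is induced by an equivariant degree one map Σ(k) → Σ(j)?

In §2 we answer both questions in the negative. In neither case does any function of g(k) bound g(j). Arbitrary target groups are treated in §3, and finite ones in §4. We do not answer the questions about bridge number and volume raised in [BKN25].

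## 2. Main result

We write [x,y] = xyx⁻¹y⁻¹, and G′ for the commutator subgroup of G. A *pair* (G,μ) is a finitely generated group G with an element μ that normally generates it. A knot k *realizes* the pair if some epimorphism πk → G takes m to μ.

**Definition 2.1.** ν(G,μ) is the least r such that G′ is the normal closure in G of r elements [μ,x₁], …, [μ,x_r]. Equivalently, it is the least number of relations, each equating two conjugates of μ, that make G cyclic. We abbreviate ν(O(j),m) by ν(j).

Since [μ,xμ] = [μ,x], the elements x_i can always be chosen in G′.

Let τ be the covering involution of Σ(j), and let j̃ be its fixed circle. With a basepoint on j̃ we have O(j) = π₁Σ(j) ⋊ ⟨m⟩, where m acts as τ_*, and O(j)′ = π₁Σ(j). Hence an equivariant π₁-surjective map Σ(k) → Σ(j) induces an epimorphism O(k) → O(j). The curve j̃ bounds a lifted Seifert surface, so it is a product of commutators in π₁Σ(j). Let c(j) be the least number needed.

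Let R be a compact connected oriented surface of positive genus with one boundary circle. Form a handlebody V from R × [−1,1] by collapsing x × [−1,1] for each x ∈ ∂R. Its boundary is the union of two copies R₋, R₊ of R. For x ∈ π₁R, based on ∂R, let x₋ and x₊ be the two copies of x in π₁∂V. The elements x₊x₋⁻¹ normally generate the kernel of π₁∂V → π₁V. So do the boundaries of a complete system of disks in V.

Suppose that V ∪ W = S³, where ∂W = ∂V. Then k = ∂R is a knot with Seifert surface R. Van Kampen's theorem gives

πk = ⟨ π₁W, m | m x₋ m⁻¹ = x₊ (x ∈ π₁R) ⟩.  (2.1)

Moreover, Σ(k) consists of two copies of W, with R₊ in each glued to R₋ in the other. The covering involution exchanges the copies.

Call W *excellent* if it is irreducible, has incompressible boundary, and contains no essential annulus or torus. We use the following case of Theorem 1.1 of Myers [My93]: a proper arc in a compact connected orientable 3-manifold with no boundary spheres is homotopic, rel endpoints, to an arc with excellent exterior.

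Our tool is surgery along curves that a homomorphism kills. The technique is classical. See Johnson and Livingston [JL89] for its use in realizing homomorphisms by knots, and Silver and Whitten [SW06] for its use in making such knots prime or hyperbolic. Here all of the curves are kept away from a fixed Seifert surface.

**Lemma 2.2.** Let W₀ be a compact connected oriented 3-manifold with ∂W₀ = ∂V, and let F₀: W₀ → X be a π₁-surjective map to a CW complex. Assume that the images of the elements x₊x₋⁻¹ normally generate π₁X.

(i) The map F₀ is bordant, rel boundary, to a π₁-surjective map F: W → X with V ∪ W = S³.

(ii) If V contains a nonseparating disk D such that F₀|∂D is nullhomotopic, then W can be chosen to be excellent.

**Proof.** Let L be a framed link in the interior of W₀, each component of which is nullhomotopic in X. Then F₀ extends over the trace of the surgery on L. The trace is also obtained by attaching 2-handles to the surgered manifold. Hence the induced map on the surgered manifold is again π₁-surjective. We call this operation *kernel surgery*.

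(i) By the Lickorish–Wallace theorem, surgery on some framed link L turns V ∪ W₀ into S³. By general position with a spine of V, we may assume that L lies in W₀.

Take a component of L and band it, along any path in W₀, to a pushed-off boundary of a disk in V. This does not change the isotopy class of L in V ∪ W₀. It multiplies the image of the component in π₁X by a conjugate of the image of the disk boundary, or of its inverse. Every conjugate occurs, since F₀ is π₁-surjective, and these conjugates generate π₁X.

After finitely many such moves, every component of L is nullhomotopic in X. Kernel surgery on L now gives W.

(ii) Write V = V₀ ∪ (D × I). The handlebody V₀ has positive genus, and W is the exterior of the core arc of D × I in the closure of S³ ∖ V₀. By Myers' theorem, isotopies and crossing changes of this arc with itself make its exterior excellent.

Each crossing change is effected by ±1 surgery on a small unknotted circle in W that surrounds two strands of D × I. Such a circle is a product of two conjugates of (∂D)^{±1}. The operation is therefore a kernel surgery, and it returns S³. ∎

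**Theorem 2.3.** Let j be a knot, let r = max{ν(j), 1}, and let d be any integer. There exist a knot k with Σ(k) hyperbolic and an equivariant π₁-surjective map Σ(k) → Σ(j) of degree d, such that

g(k) ≤ r if d is even, and g(k) ≤ r + c(j) if d is odd.

**Proof.** Set X = Σ(j). Choose x₁, …, x_r ∈ π₁X so that the elements [m,x_i] have normal closure π₁X in O(j). Since m² = 1, conjugation by m inverts [m,x_i]. Hence these elements normally generate π₁X within π₁X itself.

Let R₁ be a surface of genus r with one boundary circle and standard generators a_i, b_i. Collapse ∂R₁ to a point, and map the resulting closed surface to a wedge of r circles so that the loops b_i go to the wedge point. Then map the wedge to X so that a_i goes to x_i. Under this map, ∂R₁ and a nonseparating proper arc δ ⊂ R₁ go to the basepoint.

If d is even, let R = R₁. If d is odd, take a surface of genus c(j) mapping to X with boundary j̃, and let R be its boundary connected sum with R₁. In either case we obtain a map a: R → X that takes ∂R into j̃ with degree congruent to d mod 2. We may take a to be piecewise linear.

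Define b: ∂V → X to be a on R₋ and τa on R₊. This is consistent because τ fixes j̃. We have b_*(x₊x₋⁻¹) = [m, a_*x], so these images normally generate π₁X. Also, b is constant on the boundary of the nonseparating disk δ × [−1,1].

Since X is a rational homology sphere, the bordism group Ω₂(X) ≅ H₂(X) vanishes. Thus b extends to a map F₀: W₀ → X, where W₀ is compact, connected and oriented.

For y ∉ b(∂V), let n(y) be the local degree of F₀ at y. The map F₀ ∪ τF₀ is defined on two copies of W₀, with R₊ in each glued to R₋ in the other. Its degree is n(y) + n(τy).

To find the parity of this degree, choose y near j̃ and an arc γ from y to τy, in general position, such that γ ∪ τγ is a small meridian circle of j̃. Counting intersections mod 2, we find

n(y) + n(τy) ≡ γ · b(∂V) ≡ (γ ∪ τγ) · a(R) ≡ d.

Now replace W₀ by W₀ # (±X), mapping the new summand by the identity. This changes the degree by ±2 and makes F₀ π₁-surjective. Using at least one such summand, we arrange that the degree is exactly d.

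Apply Lemma 2.2 to obtain F: W → X, with W excellent and V ∪ W = S³. Let k = ∂R. Then F ∪ τF: Σ(k) → X is equivariant and π₁-surjective. It has degree d, since degree is a bordism invariant. The surface R gives the stated bound on g(k).

Finally, Σ(k) is the union of two copies of W along an incompressible surface of genus at least 2. Hence it is irreducible and Haken. Since W has no essential annulus, an incompressible torus in Σ(k) could be isotoped into one copy of W, which is impossible. Moreover, Σ(k) is not Seifert fibered, because W is not an I-bundle. By Thurston's hyperbolization theorem [T82], Σ(k) is hyperbolic. ∎

**Corollary 2.4.** Let j be a nontrivial knot with unknotting number u(j) and bridge number b(j). Then j is π-dominated by a knot k such that Σ(k) is hyperbolic and

g(k) ≤ min{u(j), b(j) − 1}.

If b(j) ≤ 3 and j has determinant 1, then k can be chosen to have genus one.

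**Proof.** By Theorem 2.3 it suffices to bound ν(j). Since πj is generated by b(j) meridians, ν(j) ≤ b(j) − 1.

Equating the Wirtinger generators at a crossing costs one relation, and the quotient is the same if that crossing is changed. Hence ν(j) ≤ u(j). This is the argument of Ma and Qiu [MQ06].

Suppose that O(j) is generated by three meridians, and equate two of them. The quotient is generated by two involutions, so its commutator subgroup is cyclic. If j has determinant 1, then O(j)′ is perfect, and this cyclic group is trivial. Hence ν(j) ≤ 1. ∎

**Example 2.5.** Let j_n be the closure of the 3-braid σ₁σ₂⁻¹(σ₁σ₂)^{6n}, for n ≥ 2. The braid has exponent sum 12n, so Bennequin's inequality [B83] gives g(j_n) ≥ 6n − 1.

The closure of σ₁σ₂⁻¹ is trivial, and its axis lifts to the figure eight knot. The braid (σ₁σ₂)⁶ lifts to a Dehn twist along the boundary of the fiber. Hence Σ(j_n) is obtained by −1/n surgery on the figure eight knot. It is an integral homology sphere, and it is hyperbolic for n ≥ 2 [T79].

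By Corollary 2.4, each j_n is π-dominated by a knot of genus one whose double branched cover is hyperbolic. This answers Question 1.1. By Theorem 2.3, the map of branched covers can be given any even degree.

**Example 2.6.** Now let j_n be the closure of σ₁^{2n+1}σ₂⁻¹(σ₁σ₂⁻¹)³, for n ≥ 0. This is a reduced alternating diagram with 2n + 8 crossings and three Seifert circles. Hence g(j_n) = n + 3, and the determinant of j_n is at least 2n + 8 (see [BuZ85]). Clearly ν(j_n) ≤ 2.

The diagram is Conway's basic polyhedron 8* with rational tangles at its vertices. By [Me84] and [Th91], j_n is therefore hyperbolic, is not algebraic, and has no essential Conway sphere. The orbifold theorem [BP01] implies that Σ(j_n) is hyperbolic.

We claim that c(j_n) is bounded.

The knots j_n agree outside a ball that contains the twist region σ₁^{2n+1}. Let E be the double branched cover of the complement of this ball. Identify ∂E with R²/Z² so that τ acts as −1. A half twist lifts to a Dehn twist along a curve v ⊂ ∂E. Hence Σ(j_n) is the Dehn filling of E along s_n = s₀ + 2nv, for a suitable orientation of v.

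The curve j̃_n meets the filling solid torus in two arcs, each a diameter of a τ-invariant meridian disk. Each arc can be pushed onto either half of the boundary of its disk. It then becomes a path in ∂E whose lift to R² has displacement s_n/2 or −s_n/2, as we please. Choose s₀/2 + nv for the first arc and −s₀/2 − nv for the second.

The endpoints of the arcs do not depend on n, and neither does j̃_n ∩ E. Therefore j̃_n is freely homotopic in Σ(j_n) to

vⁿ w₁ v⁻ⁿ w₂ = [vⁿ, w₁] w,

where w₁, w₂ ∈ π₁E are independent of n, and w = w₁w₂.

Since j̃_n is nullhomologous in Σ(j_n), we have [w] = e_n[s_n] in H₁(E) for some integer e_n. The group H₁(E) has rank one. Let p: H₁(E) → Z be the projection onto its free quotient. The determinant of j_n is |p(s_n)| · |Tors H₁(E)|, so |p(s_n)| → ∞. The equation p(w) = e_n p(s_n) now forces e_n = 0 for large n.

Thus w is a product of some number C of commutators in π₁E. It follows that c(j_n) ≤ C + 1 for all n, proving the claim.

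By Theorem 2.3 there are knots k_n of genus at most C + 3, with Σ(k_n) hyperbolic, and equivariant degree one maps Σ(k_n) → Σ(j_n). Since g(j_n) → ∞, this answers Question 1.2.

**Remarks 2.7.** (i) The knots k of Theorem 2.3 are themselves hyperbolic. By the orbifold theorem, the covering involution is conjugate to an isometry. Its fixed set is then a simple closed geodesic, whose complement is hyperbolic.

(ii) Example 2.6 does not conflict with Gabai's theorem. The preimage of j̃ need not be contained in k̃, so our maps need not induce maps of knot exteriors.

## 3. The least genus of a pair

González-Acuña [GA75] and Johnson [J80] proved that every pair (G,μ) is realized by some knot. Johnson and Livingston [JL89] determined the possible images of the longitude. Lemma 2.2 allows us to control the genus.

**Definition 3.1.** g(G,μ) is the least genus of a knot that realizes (G,μ).

**Theorem 3.2.** Let R have genus g ≥ 1. Then g(G,μ) ≤ g if and only if there exist a finitely generated subgroup H of G and a homomorphism α: π₁R → H such that:

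(a) H and μ generate G, and H contains μα(π₁R)μ⁻¹;

(b) α(∂R) commutes with μ;

(c) the elements [μ, α(x)] normally generate H;

(d) the homomorphism β: π₁∂V → H, given by β(x₋) = α(x) and β(x₊) = μα(x)μ⁻¹, takes the fundamental class of ∂V to zero in H₂(H).

**Proof.** Suppose that a knot of genus at most g realizes (G,μ). After adding tubes, it has a Seifert surface R of genus g. Let H be the image of π₁W, and let α(x) be the image of x₋. Conditions (a) and (b) follow from (2.1). Condition (c) holds because V ∪ W is simply connected, and (d) holds because ∂V bounds W.

Conversely, let X be a K(H,1) complex. By (a) and (b), β is well defined, and it is induced by a map ∂V → X. By (d), this map extends over a compact connected oriented 3-manifold W₀. After connected sums with copies of S¹ × S², the extension is π₁-surjective.

By (c), Lemma 2.2 applies. It gives V ∪ W = S³ and an epimorphism π₁W → H extending β. By (2.1) and (a), sending m to μ defines an epimorphism πk → G. ∎

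**Corollary 3.3.** Suppose that G′ is finitely generated and is normally generated, as a group in its own right, by [μ,x₁], …, [μ,x_r], where r ≥ 1 and x_i ∈ G′. Then g(G,μ) ≤ r.

**Proof.** Take H = G′, α(a_i) = x_i and α(b_i) = 1. Conditions (a), (b) and (c) are clear. Condition (d) holds because β factors through the free group obtained from π₁∂V by killing both copies of each b_i. ∎

**Proposition 3.4.** If G is not cyclic and μⁿ = 1, then

ν(G,μ)/2 ≤ g(G,μ) ≤ (n − 1) ν(G,μ).

**Proof.** In (2.1), add relations making m commute with the 2g generators of π₁R₋. Then x₊ = x₋ for all x, so π₁W is killed and the group becomes cyclic. This gives the first inequality.

For the second, note that G′ has finite index and so is finitely generated. For x ∈ G′, put

y_i = [μ, μⁱxμ⁻ⁱ] = μⁱ[μ,x]μ⁻ⁱ.

The normal closure of [μ,x] in G is the normal closure in G′ of y₀, …, y_{n−1}. The product y_{n−1} ⋯ y₀ telescopes to 1, so one of these elements is redundant. Now apply Corollary 3.3. ∎

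**Remark 3.5.** By [SP26], g(πj, m) = g(j) for every knot j. On the other hand, Proposition 3.4 and the proof of Corollary 2.4 show that the quotient πj/⟨⟨mⁿ⟩⟩ is realized by a knot of genus at most (n − 1)u(j), whatever the genus of j may be.

## 4. Finite groups

Edmonds and Livingston [EL84] studied constructions of knots with prescribed finite representations. For a finite pair (G,μ), the genus is governed largely by the abelian group A = G′/G″.

**Theorem 4.1.** Let G be finite and not cyclic, and let d be the least number of generators of the abelian group A. Then

d/2 ≤ g(G,μ) ≤ max{d, 1}.

In particular, g(G,μ) = 1 whenever G′ is perfect.

**Proof.** Suppose that k realizes (G,μ). Then A is a quotient of the Alexander module of k. For each prime p, that module reduced mod p has dimension at most 2g(k) over F_p, because the Alexander polynomial is nonzero mod p and has degree at most 2g(k). Hence d ≤ 2g(k).

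For the upper bound, let M be the intersection of the maximal normal subgroups of G′. Then G′/M = A₀ × S, where A₀ is a quotient of A and S is a product of nonabelian simple groups. Both A₀ and S are invariant under μ. A subset normally generates G′ provided that its image generates A₀ and is nontrivial in each simple factor of S.

Since μ normally generates G, the map x ↦ [μ,x] induces an automorphism of A₀. By Corollary 3.3, it therefore suffices to find s ∈ S such that every coordinate of [μ,s] is nontrivial. We can then choose max{d,1} elements x_i whose A₀-components generate A₀, with s as the S-component of x₁.

Conjugation by μ permutes the simple factors, and we treat each orbit separately.

Suppose first that μ preserves a factor S₁. It acts nontrivially there, since otherwise conjugation would give an epimorphism G → Inn(S₁) killing μ. So we choose a coordinate that μ does not fix.

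On a longer orbit, each coordinate of s must differ from the μ-conjugate of the cyclically preceding one. Such coordinates can be chosen one at a time, since each factor has more than two elements. ∎

Both bounds in Theorem 4.1 are attained, and by groups with the same metabelian quotient.

**Example 4.2.** Let p ≥ 5 be prime, and let d = 2n ≥ 4. Let L = L₁ ⊕ L₂ ⊕ L₃ ⊕ L₄ be the free nilpotent Lie algebra of class 4 over F_p on generators e_i, for i ∈ Z/d. In L, brackets denote the Lie product. Define a derivation D by

De_i = [e_i, [e_i, e_{i+1}]].

For i ≠ l we have D[e_i,e_l] = [De_i,e_l] − [De_l,e_i]. The elements [De_i,e_l] are nonzero, and distinct ordered pairs (i,l) give distinct multidegrees. Hence D is injective on L₂.

Let ε act on L_i as (−1)ⁱ. Then θ = ε(1 + D) is an automorphism of L of order 2p. If θ fixes z = z₁ + z₂ + z₃ + z₄, then z₁ = 0 and Dz₂ = 0. Thus every fixed element lies in L₃ ⊕ L₄.

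The Baker–Campbell–Hausdorff formula makes L into a p-group P. Let G = P ⋊ ⟨μ⟩, where μ has order 2p and acts as θ. Since θ acts as −1 on P/P′ = L₁, the element μ normally generates G. Moreover, G′ = P and A = L₁ ≅ F_p^d.

Let H and α be as in Theorem 3.2, for a surface of genus g. By (c), H lies in P. Let ā_i, b̄_i ∈ L₁ be the images of the standard generators. By (a) and (c), they span L₁. By (b), α(∂R) is fixed by θ, so

Σ ā_i ∧ b̄_i = 0 in L₂ = Λ²L₁.

Evaluation on the ā_i and b̄_i therefore embeds the dual of L₁ as an isotropic subspace of the symplectic space F_p^{2g}. Hence g ≥ d. By Theorem 4.1,

g(G,μ) = 2n.

Now consider G/G″ = F_p^{2n} ⋊ Z/2p, in which μ acts as −1. The pretzel knot P(p,p,p) has genus one, and its double branched cover has first homology Z/p ⊕ Z/3p. The connected sum of n copies therefore realizes (G/G″, μ). By Theorem 4.1,

g(G/G″, μ) = n.
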